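\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[scale=0.7]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{parskip}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

\title[Tverberg for pseudoconfigurations]{Tverberg's theorem for pseudoconfigurations of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Tverberg's theorem holds for pseudoconfigurations of points, in every dimension and for every number of parts: any $(r-1)(d+1)+1$ points of a $d$-dimensional pseudoconfiguration can be split into $r$ parts whose convex hulls meet. This was known for $d=2$ (Roudneff, 1988) and for prime powers $r$. We deduce it from a colorful theorem in which the colors are given by an arbitrary matroid.
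\end{abstract}

\maketitle

\section{Introduction}

Radon's lemma says that any $d+2$ points in $\mb{R}^d$ can be split into two parts with intersecting convex hulls. Its extension to more parts was proved by Tverberg \cite{tverberg} in 1966.

\begin{theorem}[Tverberg]\label{tverberg}
Any $(r-1)(d+1)+1$ points in $\mb{R}^d$ can be partitioned into $r$ parts whose convex hulls have a common point.
\end{theorem}

A recurring question is how much this theorem depends on the linear structure of $\mb{R}^d$; see the surveys \cite{BK, BS}. When $r$ is a prime power, the convex hulls may be replaced by the images of the faces of a simplex under any continuous map \cite{BSS, ozaydin, volovikov}. For every other $r$ this fails in high dimensions \cite{frick, MW, ozaydin}. Between the linear and the continuous setting lie the \emph{pseudoconfigurations of points}, where the hyperplanes spanned by the points are allowed to bend but must still intersect like hyperplanes. In the plane this means that the points are pairwise joined by the pseudolines of an arrangement, and for this case Roudneff \cite{roudneff} proved the following.

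\begin{theorem}[Roudneff]\label{roudneff}
Any $3r-2$ points of a planar pseudoconfiguration can be partitioned into $r$ parts whose convex hulls have a common point.
\end{theorem}

In dimension $d\geq 3$, the topological Tverberg theorem gives a partition of any $(q-1)(d+1)+1$ points, where $q$ is the least prime power with $q\geq r$. To our knowledge it has remained open whether Tverberg's own bound holds for all $r$, the first case being $d=3$, $r=6$. We show that it does. Our main result extends Theorem \ref{roudneff} in two directions.

\begin{enumerate}
\item The dimension is arbitrary. The difficulty is that neither standard route to Tverberg's theorem is available. Equivariant methods need a prime power. The proof of Sarkaria \cite{sarkaria}, in the form given by B\'ar\'any and Onn \cite{BO}, applies the colorful Carath\'eodory theorem \cite{barany} to a tensor product of two vector configurations. Holmsen \cite{holmsen} extended the colorful Carath\'eodory theorem to oriented matroids, but there is no general tensor product of matroids \cite{lasvergnas}.

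\item The requirement that each point is used only once is replaced by independence in a \emph{matroid}, as in the work of Kalai and Meshulam \cite{KM} and Holmsen \cite{holmsen}.
\end{enumerate}

\subsection{Pseudoconfigurations and adjoints}
Our reference for oriented matroids is \cite{OMS}. Matroids and oriented matroids are loopless unless they arise as contractions, and parallel elements are allowed. Throughout, $d\geq 1$ and $r\geq 2$.

Let $\M$ be an oriented matroid of rank $d+1$ on a finite set $V$, and suppose that $\M$ is \emph{acyclic}, that is, it has no positive circuit. Choose one cocircuit from each pair $\pm Y$ of cocircuits of $\M$. An \emph{adjoint} of $\M$ is an oriented matroid $\A$ of rank $d+1$ on the set of chosen cocircuits such that, for every $v\in V$, the sign vector $p_v=(Y(v))_Y$ is a cocircuit of $\A$.

Represent $\A$ by an arrangement of pseudospheres in $\mb{S}^d$. Each cocircuit $Y$ of $\M$ then has a pseudosphere $\Sigma_Y$ with a positive side, and $-Y$ has the same pseudosphere with the opposite side. Each $p_v$ is a vertex of the arrangement, whose position relative to $\Sigma_Y$ is $Y(v)$. We call the arrangement together with the points $p_v$ a \emph{$d$-dimensional pseudoconfiguration} on $V$; see \cite[Section 5.3]{OMS}. For $S\subset V$, the \emph{convex hull} $\conv S$ is the intersection of all closed pseudohemispheres of the arrangement which contain $\{p_v : v\in S\}$. In particular $\conv\emptyset=\emptyset$.

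Realizable oriented matroids and oriented matroids of rank three have adjoints, and so do direct sums of these. There are thus non-realizable pseudoconfigurations in every dimension $d\geq 2$. In rank four and higher there are also oriented matroids without an adjoint, and we make no claim about them.

\subsection{Main result}
Put $D=(r-1)(d+1)$. Given a partition $V=V_1\cup\dots\cup V_r$, we write $A_j=A\cap V_j$ for $A\subset V$, and we call $A$ \emph{intersecting} if
\[ P(A)=\conv A_1\cap\dots\cap\conv A_r \]
is non-empty.

\begin{theorem}\label{main}
Consider a $d$-dimensional pseudoconfiguration on $V=V_1\cup\dots\cup V_r$, and a matroid $\N$ on $V$ whose rank function $\rho$ satisfies $\rho(V)>D$. If every $A\subset V$ with $\rho(V-A)<D$ is intersecting, then some independent set of $\N$ is intersecting.
\end{theorem}

For example, split $V$ into $D+1$ non-empty color classes so that the union of any two classes is intersecting. Then there is an intersecting set with at most one element of each color. (For colorful theorems of this kind in $\mb{R}^d$, see \cite{very, HPT}.) Now start with $D+1$ points, replace each of them by $r$ parallel copies of one color, and put the $j$-th copies into $V_j$. This does not change the arrangement, and each color class is intersecting. An intersecting set with at most one element of each color gives $r$ disjoint sets of points whose convex hulls meet. After distributing the unused points arbitrarily, we obtain the following.

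\begin{theorem}[Tverberg for pseudoconfigurations]\label{pseudo}
Any $(r-1)(d+1)+1$ points of a $d$-dimensional pseudoconfiguration can be partitioned into $r$ parts whose convex hulls have a common point.
\end{theorem}

Generic point sets in $\mb{R}^d$ show that the number of points is best possible. By Lemmas \ref{extension} and \ref{hull} below, the common point defines a single-element extension of $\M$. So Theorem \ref{pseudo} is also a Tverberg theorem for every acyclic oriented matroid which has an adjoint.

Our proof is built on the idea of \cite{holmsen}. There the colorful Carath\'eodory theorem is derived from two properties of the complex of sets containing no positive circuit: its homology vanishes from the rank upwards, and the homology of its proper links vanishes one degree earlier. We prove that the complex of non-intersecting sets has both properties, with $D$ in place of the rank, without ever forming a tensor product. To do so we apply Holmsen's pseudohemisphere argument at each cell of the arrangement, and then assemble the results with Poincar\'e duality. The closest recent work we know is that of Avvakumov and Karasev \cite{AK}, who use homology to prove a Tverberg theorem for polytopes and all $r$. Their maps are affine on faces, and their proof uses the tensor product.

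B\'ar\'any and Kalai \cite{BK} ask whether Tverberg's theorem holds for all $r$ whenever the images of the faces of the simplex form a good cover. The convex hulls in a pseudoconfiguration form such a cover. We do not settle the general question, but the dimension count behind Theorem \ref{main} also gives a short proof of the following variant, where the hypothesis is placed on open faces.

\begin{theorem}\label{maps}
Let $f\colon\Delta\to\mb{R}^d$ be a piecewise linear map from the $D$-dimensional simplex. Suppose that for all relatively open faces $\sigma_1,\dots,\sigma_r$, not necessarily distinct, the set
\[ \{(y_1,\dots,y_r)\in\sigma_1\times\dots\times\sigma_r \: : \: f(y_1)=\dots=f(y_r)\} \]
is empty or a contractible manifold without boundary of dimension at least $\sum_j\dim\sigma_j-(r-1)d$. Then there are $r$ pairwise disjoint closed faces of $\Delta$ whose images have a common point.
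\end{theorem}

\section{Preliminaries}
The first three subsections recall known results. The remaining ones study the convex hulls in a fixed pseudoconfiguration.

\subsection{Simplicial complexes and homology}
Homology has rational coefficients. We write $\Delta_S$ for the simplex on $S$, $X[W]$ for an induced subcomplex, $\lk(T,X)$ for a link, and $X*Y$ for a join. Let $\eta(X)$ be one more than the least $j$ with $\rH_j(X)\neq0$, or $\infty$ if there is no such $j$. The K\"unneth formula gives $\eta(X*Y)=\eta(X)+\eta(Y)$.

If $X$ is a complex on $V$ with $V\notin X$, its \emph{Alexander dual} is $X^\star=\{S\subset V : V-S\notin X\}$. For $S\notin X^\star$, Alexander duality gives
\begin{equation}\label{alex}
\rH_i(X^\star[S])\cong\rH_{|S|-i-3}(\lk(V-S,X)).
\end{equation}
For a vertex $v$ of $X$ and $W\subset V-v$ there is an exact sequence
\begin{equation}\label{linkseq}
\rH_{j+1}(X[W\cup v])\to\rH_j(\lk(v,X)[W])\to\rH_j(X[W])\to\rH_j(X[W\cup v]).
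\end{equation}

For a complex $L$ on a non-empty set $S$, let $Q(S,L)$ be the chain complex of the pair $(\Delta_S,L)$, graded by cardinality. It has one generator of degree $|T|$ for each $T\subset S$ with $T\notin L$, and
\[ H_i(Q(S,L))=H_{i-1}(\Delta_S,L)\cong\rH_{i-2}(L). \]

We use two further standard facts. By the Nerve theorem \cite{bjorner}, if all non-empty intersections in a finite family of open subsets of a sphere are contractible, then the nerve of the family is homotopy equivalent to its union. By Poincar\'e duality, the compactly supported cohomology and the Borel--Moore homology of a contractible $e$-manifold without boundary are $\mb{Q}$ in degree $e$ and zero otherwise.

\subsection{Matroids and colorful simplices}

\begin{lemma}[see \cite{bjorn}]\label{matroid}
If $I$ is the complex of independent sets of a matroid with rank function $\rho$, then $\eta(I[S])\geq\rho(S)$ for all non-empty $S$.
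\end{lemma}

\begin{prop}[Meshulam \cite{meshulam}, see also \cite{KM}]\label{meshulam}
Let $Z$ be a simplicial complex on a disjoint union $U_1\cup\dots\cup U_m$. If $\eta(Z[\bigcup_{i\in J}U_i])\geq|J|$ for all non-empty $J\subset[m]$, then some simplex of $Z$ has exactly one vertex in each $U_i$.
\end{prop}

\subsection{Pseudohemispheres and the support complex}
An oriented matroid of rank $k$ is represented by an arrangement of pseudospheres in $\mb{S}^{k-1}$ \cite{FL}. The open cells of the arrangement form a regular cell complex and correspond to the non-zero covectors. We use the following properties \cite[Chapters 4 and 5]{OMS}.

\begin{enumerate}
\item[(P1)] The pseudospheres indexed by a set of rank $s$ intersect in a sphere of dimension $k-1-s$, called a \emph{flat}. The pseudospheres not containing a flat induce an arrangement on it.
\item[(P2)] An intersection of one or more open pseudohemispheres is empty or contractible. The open positive sides of the elements of $W$ have empty intersection exactly when $W$ contains a positive circuit.
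\item[(P3)] A non-empty intersection of closed pseudohemispheres which contains no pair of opposite cells $\pm x$ is contractible.
\end{enumerate}

The \emph{support complex} of an oriented matroid consists of the sets containing no positive circuit. A set $W$ is \emph{totally cyclic} if every cocircuit which is non-negative on $W$ vanishes on $W$. The same then holds for all covectors. The next lemma records what the argument of \cite{holmsen} gives for induced subcomplexes.

\begin{lemma}\label{support}
Let $W$ be a non-empty set of rank $k$ in an oriented matroid. The subcomplex of the support complex induced on $W$ has the homology of $\mb{S}^{k-1}$ if $W$ is totally cyclic, and the homology of a point otherwise.
\end{lemma}

\begin{proof}
Represent the restriction to $W$ in $\mb{S}^{k-1}$. By (P2) and the Nerve theorem, the complex is homotopy equivalent to the union of the open positive sides. The complement of this union is the intersection of the closed negative sides. It is empty if $W$ is totally cyclic. Otherwise it is contractible by (P3), and we apply Alexander duality in the sphere.
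\end{proof}

\subsection{Convex hulls in a pseudoconfiguration}
From now on we fix a $d$-dimensional pseudoconfiguration with oriented matroid $\M$ and adjoint $\A$, and $\rk$ denotes the rank in $\M$. A \emph{cell} is an open cell $x$ of the arrangement in $\mb{S}^d$, and $x(Y)\in\{+,-,0\}$ is its position relative to $\Sigma_Y$. For $S\subset V$ let $F(S)$ be the intersection of the $\Sigma_Y$ over all cocircuits $Y$ vanishing on $S$. If there is no such cocircuit, then $F(S)=\mb{S}^d$.

\begin{lemma}\label{flats}
The cocircuits vanishing on $S$ form a set of rank $d+1-\rk S$ in $\A$. Hence $F(S)$ is a sphere of dimension $\rk S-1$, and
\begin{equation}\label{dim}
\dim\big(F(S_1)\cap\dots\cap F(S_r)\big)\geq d-\sum_{j=1}^r(d+1-\rk S_j)
\end{equation}
for all $S_1,\dots,S_r\subset V$.
\end{lemma}

\begin{proof}
The cocircuits vanishing on $S$ form the common zero set of the $p_v$ with $v\in S$, which is a closed set of $\A$. A maximal chain of closed sets of $\M$ passing through the closure of $S$ gives in this way a strictly decreasing chain of $d+2$ closed sets of $\A$. Since $\A$ has rank $d+1$, their ranks are $d+1,d,\dots,0$. The rest follows from (P1) and the subadditivity of rank in $\A$.
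\end{proof}

Every cell defines a single-element extension of $\M$. This is known \cite{BaKe}, \cite[Section 7.5]{OMS}, and we include the short argument. It is convenient to reverse the sign of the new element.

\begin{lemma}\label{extension}
For every cell $x$ there is an extension $\M_x$ of $\M$ by a non-loop $\bar x$, of the same rank as $\M$. Its cocircuits are the vectors $(Y,-x(Y))$, where $Y$ is a cocircuit of $\M$, together with certain vectors $(Y_1\circ Y_2,0)$, where $Y_1,Y_2$ are conformal cocircuits with $x(Y_1)=-x(Y_2)\neq0$.
\end{lemma}

\begin{proof}
By the theorem of Las Vergnas \cite[Section 7.1]{OMS}, a non-zero odd sign function on the cocircuits defines such an extension if it defines an extension of every contraction of rank two. So let $G$ be a closed set of rank $d-1$, and realize $\M/G$ by vectors in the plane. The cocircuits vanishing on $G$ correspond to the normals of these vectors.

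By Lemma \ref{flats}, the restriction of $\A$ to these cocircuits has rank two. Each $p_v$ with $v\notin G$ vanishes on exactly one of its elements, and every element occurs in this way. So the $\pm p_v$ give all cocircuits of this restriction, which is therefore the oriented matroid of the normals. It follows that the covector $-x$ restricts to the sign pattern of some vector in the plane, and this vector extends $\M/G$.
\end{proof}

Let $S\subset V$ be non-empty. A cocircuit \emph{supports} $S$ if it is non-negative on $S$ and does not vanish on $S$. Such cocircuits exist, because in an acyclic oriented matroid every element lies in the support of a non-negative cocircuit. Note that $\conv S$ is the intersection of $F(S)$ with the closed positive sides of the supporting cocircuits. Let $\relint S$ be the intersection of $F(S)$ with their open positive sides, and put $\bd S=\conv S-\relint S$.

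\begin{lemma}\label{hull}
Let $S\subset V$ be non-empty and let $x$ be a cell.
\begin{enumerate}
\item $x\subset\conv S$ if and only if $S\cup\bar x$ contains a positive circuit of $\M_x$.
\item $x\subset\relint S$ if and only if $S\cup\bar x$ is totally cyclic in $\M_x$.
\item If the cocircuits $Y_1,\dots,Y_t$ are non-negative on $S$, and $T$ is their common zero set in $S$, then $\conv S\cap\Sigma_{Y_1}\cap\dots\cap\Sigma_{Y_t}=\conv T$.
\item Every non-empty intersection of convex hulls is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every positive circuit of $\M_x$ contains $\bar x$, since $\M$ is acyclic. By the Farkas lemma for oriented matroids, there is no such circuit in $S\cup\bar x$ if and only if some cocircuit of $\M_x$ is non-negative on $S$ and positive on $\bar x$. By Lemma \ref{extension} this means that $x(Y)=-$ for some $Y$ which is non-negative on $S$.

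(2) By definition, $x\subset\relint S$ if and only if every cocircuit of the form $(Y,-x(Y))$ which is non-negative on $S\cup\bar x$ vanishes there. If a cocircuit $(Y_1\circ Y_2,0)$ is non-negative on $S$, then so are $Y_1$ and $Y_2$, and $x$ is negative on one of them. This cannot happen when $x\subset\relint S$.

(3) Clearly $\conv T$ is contained in the left-hand side. If $x$ is a cell of the left-hand side, then the positive circuit given by (1) is orthogonal to each $(Y_i,0)$. So it lies in $T\cup\bar x$, and $x\subset\conv T$.

(4) Let $x\subset\conv S$. The circuit given by (1) contains some $v\in S$. Take a non-negative cocircuit $Y$ of $\M$ with $Y(v)=+$. Orthogonality forces $x(Y)=+$, so the opposite cell $-x$ is not in $\conv S$. Now apply (P3).
\end{proof}

By part (4) we may choose, face by face, a continuous map $g\colon\Delta_V\to\mb{S}^d$ with $g(\Delta_S)\subset\conv S$ for all $S$.

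\subsection{The sets which miss a cell}
For a non-empty $S\subset V$ and a cell $x$, define the simplicial complexes
\begin{align*}
L_x(S)&=\{T\subset S \: : \: x\not\subset\conv T\},\\
B(S)&=\{T\subset S \: : \: \text{some cocircuit supporting $S$ vanishes on $T$}\}.
\end{align*}
If $x\subset\relint S$, then $B(S)\subset L_x(S)$. The next lemma shows that the homology of $L_x(S)$ is the same for all such $x$, in a canonical way.

\begin{lemma}\label{local}
Let $k=\rk S$. If $x\not\subset\relint S$, then $H_*(\Delta_S,L_x(S))=0$. If $x\subset\relint S$ and $a$ is a point of $x$, then both maps
\[ H_*(\Delta_S,B(S))\longrightarrow H_*(\Delta_S,L_x(S))\xrightarrow{\ g_*\ }H_*(F(S),F(S)-a) \]
are isomorphisms. In particular these groups are $\mb{Q}$ in degree $k-1$ and zero otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{hull}(1), the support complex of $\M_x$ induced on $S\cup\bar x$ is the union of $\Delta_S$ and a cone over $L_x(S)$. Its reduced homology is therefore $H_*(\Delta_S,L_x(S))$. By Lemmas \ref{support} and \ref{hull}(2), this vanishes unless $x\subset\relint S$. In that case $S\cup\bar x$ has rank $k$, and the homology is $\mb{Q}$ in degree $k-1$ and zero otherwise. So it is enough to show that the composite of the two maps is an isomorphism.

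The complex $B(S)$ is covered by one simplex for each supporting cocircuit $Y$, and $\bd S$ is covered by the sets $\conv S\cap\Sigma_Y$. By Lemma \ref{hull}(3) and (4), the map $g$ respects these covers, and corresponding intersections are either both empty or both contractible. Induction with the Mayer--Vietoris sequence shows that $g\colon B(S)\to\bd S$ is a homology isomorphism. Hence so is $g\colon(\Delta_S,B(S))\to(\conv S,\bd S)$.

Finally, $H_*(\conv S,\bd S)$ is the Borel--Moore homology of $\relint S$, which by (P1) and (P2) is a contractible open subset of $F(S)$. It is spanned by the fundamental class, and so it maps isomorphically onto $H_*(F(S),F(S)-a)$.
\end{proof}

\subsection{The separation complex}
Fix the partition $V=V_1\cup\dots\cup V_r$. The \emph{separation complex} is
\[ X=\{A\subset V \: : \: A\text{ is not intersecting}\}. \]
For points in $\mb{R}^d$ this is the support complex of Sarkaria's vector configuration in $\mb{R}^D$. We now show that, in general, it has the homological properties of a support complex of rank $D$.

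Let $W\subset V$. If some $W_j$ is empty, then $X[W]=\Delta_W$. Otherwise put
\[ k_j=\rk W_j,\qquad F=\bigcap_{j=1}^rF(W_j),\qquad e=\dim F,\qquad P^\circ(W)=\bigcap_{j=1}^r\relint W_j. \]

\begin{lemma}\label{induced}
Suppose that all $W_j$ are non-empty. If $P^\circ(W)$ is empty, then $X[W]$ has the homology of a point. Otherwise it has the homology of a sphere of dimension $\sum_jk_j-e-2$. This dimension is at most $D-1$, with equality exactly when \eqref{dim} is an equality for $W_1,\dots,W_r$.
\end{lemma}

\begin{proof}
Form the tensor product of the cellular cochain complex of the arrangement with the augmented chain complex of $\Delta_W$. It has a basis $x\otimes T$, where $x$ is a cell and $T\subset W$, and we give $x\otimes T$ the degree $|T|-\dim x$. The differential enlarges $x$ or shrinks $T$, so the elements with $x\not\subset P(T)$ span a subcomplex. Let $K(W)$ be the quotient. We compute its homology in two ways.

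First filter by $|T|$. The part belonging to a fixed $T$ is the cochain complex of $P(T)$, and $P(T)$ is empty or contractible by Lemma \ref{hull}(4). So the chain map
\[ Q(W,X[W])\to K(W),\qquad T\mapsto\sum_{x\text{ a vertex of }P(T)}x\otimes T, \]
is a quasi-isomorphism, and
\begin{equation}\label{first}
H_i(K(W))\cong\rH_{i-2}(X[W]).
\end{equation}
This isomorphism is natural for inclusions $W\subset W'$.

Next filter by $\dim x$. The part belonging to a fixed $x$ is, up to a shift in degree,
\[ K_x=\bigotimes_{j=1}^rQ(W_j,L_x(W_j)). \]
By Lemma \ref{local} and the K\"unneth formula, $K_x$ has no homology unless $x\subset P^\circ(W)$. Since $P^\circ(W)$ is open in $P(W)$, the elements with $x\subset P^\circ(W)$ span a subcomplex $K^\circ$. It follows that $K^\circ\to K(W)$ is a quasi-isomorphism. This settles the case where $P^\circ(W)$ is empty.

Otherwise, let $C_c^*$ be the cochain complex spanned by the cells of $P^\circ(W)$, which computes the compactly supported cohomology of this set. The quotient map
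\[ C_c^*\otimes\bigotimes_{j=1}^rQ(W_j,B(W_j))\longrightarrow K^\circ \]
is a quasi-isomorphism, because by Lemma \ref{local} it is one for each fixed $x$. The homology of $Q(W_j,B(W_j))$ is $\mb{Q}$ in degree $k_j$. By (P1) and (P2), $P^\circ(W)$ is a contractible open subset of $F$, so the cohomology of $C_c^*$ is $\mb{Q}$ in degree $e$. Thus $K(W)$ has homology $\mb{Q}$ in degree $\sum_jk_j-e$ and none elsewhere. By \eqref{dim},
\[ \sum_jk_j-e\leq r(d+1)-d=D+1, \]
and the lemma follows from \eqref{first}.
\end{proof}

The proof also gives a generator. Any $e$-cell $x$ of $P^\circ(W)$ generates the cohomology of $C_c^*$, and for such a cell $x\otimes K_x$ is a subcomplex of $K(W)$. Hence:
\begin{enumerate}
\item[($*$)] If $x$ is an $e$-cell of $P^\circ(W)$ and $z$ is a cycle of $K_x$ which is not a boundary, then $x\otimes z$ generates the homology of $K(W)$.
\end{enumerate}

\begin{lemma}\label{injective}
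For $W\subset V$ and $v\in V-W$, the map $\rH_{D-1}(X[W])\to\rH_{D-1}(X[W\cup v])$ is injective.
\end{lemma}

\begin{proof}
Put $W'=W\cup v$, say with $v\in V_1$, and let $F'=\bigcap_jF(W_j')$. We may assume that $\rH_{D-1}(X[W])\neq0$. Then all $W_j$ and $P^\circ(W)$ are non-empty, and \eqref{dim} is an equality for $W_1,\dots,W_r$. Choose an $e$-cell $x$ of $P^\circ(W)$, and chains $z_j$ in $\Delta_{W_j}$ which generate the homology of $(\Delta_{W_j},B(W_j))$. By \eqref{first} and ($*$), we must show that
\[ \zeta=x\otimes z_1\otimes\dots\otimes z_r \]
is not a boundary in $K(W')$. We distinguish two cases.

\emph{Case 1: $\rk W_1'=\rk W_1$.} Then $F(W_1')=F(W_1)$ and $\relint W_1\subset\relint W_1'$. So $F'=F$, and $x$ is an $e$-cell of $P^\circ(W')$. By Lemma \ref{local}, the class $g_*z_1$ is non-zero in the local homology of $F(W_1)$ at a point of $x$. So $z_1$ remains non-zero in $H_*(\Delta_{W_1'},L_x(W_1'))$, and ($*$) applies to $\zeta$ in $K(W')$.

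\emph{Case 2: $\rk W_1'=\rk W_1+1$.} Choose a cocircuit $Y$ which vanishes on $W_1$ and has $Y(v)=+$. By Lemma \ref{flats}, $F(W_1)=F(W_1')\cap\Sigma_Y$, and so $F=F'\cap\Sigma_Y$. Since \eqref{dim} is an equality for $W$, applying it to $W'$ gives $\dim F'\geq e+1$. Hence $\dim F'=e+1$, and $x$ lies in the boundary of exactly one $(e+1)$-cell $x'$ of $F'$ with $x'(Y)=+$. No other $(e+1)$-cell of $P(W')$ has $x$ in its boundary.

We claim that $x'\subset P^\circ(W')$. The cell $x'$ lies in $F'$ and shares all non-zero signs of $x$. So it remains to consider a cocircuit $Y'$ which supports $W_1'$ and vanishes on $W_1$. Within $F(W_1')$, the positive sides of $Y$ and $Y'$ have the same boundary $F(W_1)$, and both contain $p_v$. They therefore coincide, and $x'(Y')=+$.

A set belongs to $B(S)$ exactly when some non-zero, non-negative covector of the restriction of $\M$ to $S$ vanishes on it. Since $v$ is a coloop of the restriction to $W_1'$, we get
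\[ B(W_1')=\Delta_{W_1}\cup\big(v*B(W_1)\big). \]
So the cone $v*z_1$ generates the homology of $(\Delta_{W_1'},B(W_1'))$. By Lemma \ref{local} and ($*$),
\[ \zeta'=x'\otimes(v*z_1)\otimes z_2\otimes\dots\otimes z_r \]
generates the homology of $K(W')$.

Now apply the differential of $K(W')$ to $x\otimes(v*z_1)\otimes z_2\otimes\dots\otimes z_r$. The coboundary of $x$ contributes $\pm\zeta'$. The chains $\partial z_j$ with $j\geq2$ lie in $B(W_j)\subset L_x(W_j)$ and contribute nothing. It remains to consider $\partial(v*z_1)=z_1-v*\partial z_1$. For $T\in B(W_1)$ we have $x\not\subset\conv T$, and hence $x\not\subset\conv(T\cup v)$ by Lemma \ref{hull}(3) applied to $Y$. So $v*\partial z_1$ contributes nothing, while $z_1$ contributes $\pm\zeta$. Thus $\zeta$ is homologous to $\pm\zeta'$.
\end{proof}

\begin{prop}\label{homol}
The separation complex $X$ has the following properties.
\begin{enumerate}
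\item $\rH_j(X)=0$ for all $j\geq D$.
\item $\rH_j(\lk(T,X))=0$ for all $j\geq D-1$ and all non-empty $T\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{induced}, no induced subcomplex of $X$ has reduced homology in a degree $j\geq D$. This includes (1). Together with Lemma \ref{injective} and the sequence \eqref{linkseq}, it shows that for a vertex $v$, no induced subcomplex of $\lk(v,X)$ has reduced homology in a degree $j\geq D-1$. By \eqref{linkseq} again, this last property passes from a complex to the links of its vertices. So (2) follows by induction on $|T|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

With Proposition \ref{homol} in hand, we can finish by the argument of Holmsen \cite{holmsen}, which goes back to Kalai and Meshulam \cite{KM}.

Since $\rho(\emptyset)<D$, the set $V$ is intersecting, so $X^\star$ is defined. Let $I'$ be a copy of the complex of independent sets of $\N$ on a disjoint set $V'=\{v' : v\in V\}$. Put $Z=X^\star*I'$, and take the pairs $\{v,v'\}$ as color classes. A simplex of $Z$ with one vertex in each class has the form $(V-A)\cup A'$, where $A$ is independent in $\N$ and $V-A\in X^\star$. The latter says that $A$ is intersecting. So it suffices to check the hypothesis of Proposition \ref{meshulam}. By the K\"unneth formula and Lemma \ref{matroid}, this follows once we show that
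\[ \eta(X^\star[S])+\rho(S)\geq|S| \]
for every non-empty $S\subset V$. If $S\in X^\star$, then $X^\star[S]$ is a simplex and the first term is infinite. Otherwise $T=V-S$ belongs to $X$, and we use \eqref{alex}.

\begin{enumerate}
\item Suppose $T=\emptyset$. By Proposition \ref{homol}(1), $\rH_i(X^\star[S])=0$ for $i\leq|S|-D-3$. So $\eta(X^\star[S])\geq|S|-D-1$, while $\rho(S)=\rho(V)\geq D+1$.

\item Suppose $T\neq\emptyset$. By Proposition \ref{homol}(2), $\rH_i(X^\star[S])=0$ for $i\leq|S|-D-2$. So $\eta(X^\star[S])\geq|S|-D$. As $T$ is not intersecting, the hypothesis of the theorem gives $\rho(S)\geq D$.
\end{enumerate}
The required inequality holds in both cases. \qed

\section{Proof of Theorem \ref{maps}}

Consider the compact polyhedron
\[ E=\{(y_1,\dots,y_r)\in\Delta^r \: : \: f(y_1)=\dots=f(y_r)\}, \]
where $\Delta^r$ is the product of $r$ copies of $\Delta$. The sets in the hypothesis partition $E$, and we call them \emph{strata}. For $y\in E$ and a vertex $v$ of $\Delta$, let $s_v(y)$ be the second largest, counted with multiplicity, of the barycentric coordinates of $y_1,\dots,y_r$ at $v$.

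Suppose the conclusion fails. Then for every $y\in E$ two of the $y_j$ have a common vertex in their supports, so the $s_v(y)$ are not all zero. Dividing them by their sum defines a continuous map $\varphi\colon E\to\Delta$ with $\varphi(u,\dots,u)=u$ for all $u\in\Delta$. Put $E_0=\varphi^{-1}(\partial\Delta)$. The identity of the pair $(\Delta,\partial\Delta)$ factors through $(E,E_0)$, and hence
\[ H_D(E,E_0)\neq0. \]

On the other hand, $E-E_0$ is the union of the strata for which each of the $D+1$ vertices of $\Delta$ is a vertex of at least two of the faces $\sigma_1,\dots,\sigma_r$. Such a stratum has dimension at least
\[ 2(D+1)-r-(r-1)d=D+1. \]
Add these strata to $E_0$ one at a time, in order of increasing $\sum_j\dim\sigma_j$. At each step we have a pair of compact polyhedra whose relative homology is the Borel--Moore homology of the added stratum. This vanishes in degree $D$, since the stratum is a contractible manifold of dimension greater than $D$. Therefore $H_D(E,E_0)=0$, a contradiction. \qed

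\end{document}
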